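\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A packing argument for convex transport costs]
{A packing argument for non-strictly convex transport costs and the case of $h(\|x-y\|)$ in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carlier, De Pascale and Santambrogio proved that an optimal transport map exists for the cost $h(\|x-y\|)$, where $h$ is strictly convex and increasing, $\|\cdot\|$ is any norm in $\R^2$, both measures are compactly supported and the source is absolutely continuous. We give a short proof, based on Kantorovich duality and on the translation invariance of the Lebesgue measure. It involves no differentiation, no disintegration and no study of the faces of the cost. It applies word for word to every real-valued convex cost in every dimension.
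\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ and $\nu$ be compactly supported probability measures on $\R^d$ and let $c:\R^d\to\R$ be convex. Write $\Pi(\mu,\nu)$ for the set of transport plans, that is, of probability measures on $\R^d\times\R^d$ with marginals $\mu$ and $\nu$. The Monge--Kantorovich problem
\begin{equation}\label{MK}
\min\left\{\int c(x-y)\,\gamma(dx,dy)\;:\;\gamma\in\Pi(\mu,\nu)\right\}
\end{equation}
always has solutions. The question is whether one of them is induced by a map, i.e.\ equals $(\id,T)_\#\mu$ for a Borel map $T$, when $\mu\ll\Leb^d$. For strictly convex $c$ one obtains $T$ from the gradient of a Kantorovich potential \cite{GaMc}. For other costs this gradient only confines $x-y$ to a set on which $c$ is affine, and more work is needed.

The case where $c$ is an arbitrary norm was solved in \cite{ChaDeP}. Carlier, De Pascale and Santambrogio \cite[Theorem 4.1]{CDS} treated $c(z)=h(\|z\|)$, with $h$ strictly convex and increasing and $\|\cdot\|$ an arbitrary norm in $\R^2$. They split an optimal plan according to the countably many flat parts of the unit circle and rebuild each piece from one-dimensional monotone maps. The simplest later proof known to us is due to Liu, Magnabosco and Xia \cite{LMX}, and also covers unbounded supports and some norms in higher dimension. It combines a monotonicity principle for a secondary variational problem, a disintegration of the plan, density point arguments, and a geometric property of planar norms which fails for some norms in $\R^3$. For general convex costs in $\R^d$, existence was obtained by Bianchini and Bardelloni \cite{BiaBar} from a Sudakov-type decomposition, building on the long analysis of \cite{BiaDan}.

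The existence of the map is therefore known, and our purpose is to prove it simply. We borrow two ideas. The first is to select a plan by adding a small strictly convex term to the cost, as in \cite{AmbPra,AmbKirPra}; for norm costs, the penalization we use is also considered in the recent preprint \cite{Pre}, of which we have seen only an excerpt. The second comes from Cavalletti and Huesmann \cite{CavHue}, whose proof is the closest to ours and is related to an earlier one by Gigli \cite{Gig}. If the points of a set $A$ have two separate destinations, they move $A$ slightly towards each of them, estimate volumes by passing to finitely many targets, and find two disjoint sets that are too large to fit near $A$. This requires exact potentials and paths that cannot cross, which they obtain from the strict convexity of $h$ and a non-branching assumption that excludes norms with flat parts.

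Our observation is that this volume argument tolerates an error in the optimality conditions, and that the admissible error does not depend on the convex part of the cost. One may thus run it on the limit of the penalized plans while using the potentials of the penalized problems, which need not converge. The paper contains:
\begin{itemize}
\item a criterion for a plan to be induced by a map (Section \ref{packing});
\item a proof of the theorem of \cite{CDS}, valid for all convex costs in $\R^d$ (Section \ref{finite});
\item as a complement, uniqueness of the selected plan and the case of convex constraints on the displacement (Section \ref{constraints}).
\end{itemize}

\section{Strategy of penalization}\label{strategy}

Throughout, $X=\spt\mu$ and $Y=\spt\nu$ are compact, $|\cdot|$ is the Euclidean norm and $\pi_1(x,y)=x$. From the theory of optimal transport we use only two basic facts (see \cite[Chapter 1]{San}): the set $\Pi(\mu,\nu)$ is weakly compact, and for every continuous $f:X\times Y\to\R$ there are $\phi\in C(X)$ and $\psi\in C(Y)$ such that
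\begin{equation}\label{duality}
\phi(x)+\psi(y)\leq f(x,y)\ \text{ on }X\times Y,\qquad
\int\phi\,d\mu+\int\psi\,d\nu=\min_{\sigma\in\Pi(\mu,\nu)}\int f\,d\sigma .
\end{equation}

We call \emph{gap} any \emph{nonnegative} function on $X\times Y$ of the form
\[
D(x,y)=g(x-y)+|x-y|^2-\phi(x)-\psi(y),
\]
where $g:\R^d\to\R$ is convex, $\phi\in C(X)$ and $\psi\in C(Y)$. Gaps are continuous. The function $g$ may vary from one gap to another, but the coefficient of the quadratic term is always $1$. The proof has three steps.

\begin{itemize}
\item Every gap satisfies the following exchange inequality. If $(x,y)$ and $(x',y')$ belong to $X\times Y$ and $x+ty=x'+ty'$ for some $t>0$, then
\begin{equation}\label{swap}
D(x,y')+D(x',y)\leq D(x,y)+D(x',y')-2t|y-y'|^2 .
\end{equation}
Indeed, the terms in $\phi$ and $\psi$ cancel. Since
\[
x-y'=\frac{t(x-y)+(x'-y')}{1+t},\qquad
x'-y=\frac{(x-y)+t(x'-y')}{1+t},
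\]
convexity gives $g(x-y')+g(x'-y)\leq g(x-y)+g(x'-y')$. Finally,
\[
|x-y'|^2+|x'-y|^2-|x-y|^2-|x'-y'|^2=2(x-x')\cdot(y-y')=-2t|y-y'|^2 .
\]
(The change of variables $x+ty$ is that of Minty \cite{Min}.)

\item Inequality \eqref{swap} implies that a plan on which gaps can have arbitrarily small integral is induced by a map. We prove this in Section \ref{packing}.

\item A weak limit of optimal plans for the costs $n\,c(z)+|z|^2$ is optimal for $c$ and has this property. We check this in Section \ref{finite}.
\end{itemize}

\section{Small gaps and graphs}\label{packing}

\begin{thm}\label{sets}
Let $K\subset X\times Y$ be compact, and suppose that for every $\delta>0$ there is a gap $D$ with $D<\delta$ on $K$. Then, for $\Leb^d$-a.e.\ $x$, the section $K_x=\{y:(x,y)\in K\}$ has at most one point.
\end{thm}

\begin{proof}
Two distinct points lie in two disjoint closed balls with rational centers and radii. It is therefore enough to fix disjoint closed balls $B_1,B_2$, at distance $r>0$ from each other, and to show that the compact set
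\[
A=\pi_1\big(K\cap(X\times B_1)\big)\cap\pi_1\big(K\cap(X\times B_2)\big)
\]
is negligible.

Fix $t>0$ and a gap $D$ with $D<tr^2$ on $K$. For $i=1,2$, the relatively open sets $\{x\in X:D(x,y)<tr^2\}$, with $y\in B_i\cap Y$, cover $A$. Let $F_i\subset B_i\cap Y$ be a finite set indexing a subcover. For $x\in A$, let $T_i(x)$ be the first minimizer of $D(x,\cdot)$ on $F_i$, in some fixed ordering of $F_i$. Then $T_i$ is Borel and $D(x,T_i(x))<tr^2$. Set
\[
S_i(x)=x+t\,T_i(x),\qquad x\in A .
\]

\emph{Each $S_i$ is injective.} Suppose that $S_i(x)=S_i(x')$, and put $y=T_i(x)$, $y'=T_i(x')$. By minimality, $D(x,y)\leq D(x,y')$ and $D(x',y')\leq D(x',y)$. So \eqref{swap} forces $y=y'$, and hence $x=x'$.

\emph{The sets $S_1(A)$ and $S_2(A)$ are disjoint.} Suppose that $S_1(x)=S_2(x')$, and put $y=T_1(x)$, $y'=T_2(x')$. Then $|y-y'|\geq r$, and \eqref{swap} gives
\[
0\leq D(x,y')+D(x',y)<tr^2+tr^2-2tr^2=0,
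\]
which is impossible.

The injective map $S_i$ is a translation on each of the finitely many Borel sets $\{T_i=y\}$, so $S_i(A)$ is a Borel set with the same measure as $A$. Both $S_1(A)$ and $S_2(A)$ lie in the closed neighborhood $A^{tR}$ of $A$ of radius $tR$, where $R=\max_{y\in Y}|y|$. Thus
\[
2\,\Leb^d(A)\leq\Leb^d(A^{tR})\qquad\text{for every }t>0 .
\]
As $A$ is compact, the right-hand side tends to $\Leb^d(A)<\infty$ when $t\to0$. Hence $\Leb^d(A)=0$.
\end{proof}

\begin{thm}\label{plans}
Let $\mu\ll\Leb^d$ and $\gamma\in\Pi(\mu,\nu)$. If the infimum of $\int D\,d\gamma$ over all gaps $D$ is zero, then $\gamma$ is induced by a map.
\end{thm}

\begin{proof}
Choose gaps $D_j$ with $\int D_j\,d\gamma\leq4^{-j}$, so that $\gamma(\{D_j>2^{-j}\})\leq2^{-j}$. The compact sets
\[
K^k=\{(x,y)\in X\times Y\;:\;D_j(x,y)\leq2^{-j}\text{ for all }j\geq k\}
\]
increase with $k$, and $\gamma(K^k)\geq1-2^{1-k}$. So $\gamma$ is concentrated on their union $\Gamma$. Theorem \ref{sets} applies to each $K^k$. Since the union is increasing, there is a Borel set $N$ with $\Leb^d(N)=0$, hence $\mu(N)=0$, such that $\Gamma_x$ is a single point $T(x)$ for every $x\in\pi_1(\Gamma)\setminus N$. The map $T$ is Borel, because the preimage of a closed set $F$ is $\pi_1(\Gamma\cap(X\times F))\setminus N$ and $\Gamma$ is $\sigma$-compact. Extend $T$ by a constant. Then $\gamma$ is concentrated on the graph of $T$, which means that $\gamma=(\id,T)_\#\mu$.
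\end{proof}

\section{Application: $c(x-y)=h(\|x-y\|)$ and other convex costs in $\R^d$}\label{application}

For $\sigma\in\Pi(\mu,\nu)$ we write
\[
C(\sigma)=\int c(x-y)\,\sigma(dx,dy),\qquad Q(\sigma)=\int|x-y|^2\,\sigma(dx,dy).
\]

\subsection{Real-valued costs}\label{finite}

\begin{thm}\label{main}
Let $\mu,\nu$ be compactly supported probability measures on $\R^d$, with $\mu\ll\Leb^d$, and let $c:\R^d\to\R$ be convex. Then \eqref{MK} has a solution induced by a map. In particular this holds for $c(z)=h(\|z\|)$, where $\|\cdot\|$ is any norm and $h:[0,\infty)\to[0,\infty)$ is convex and nondecreasing.
\end{thm}

\begin{proof}
Both $C$ and $Q$ are weakly continuous on $\Pi(\mu,\nu)$. Let $\gamma_n$ minimize $nC+Q$, and let $\gamma$ be the weak limit of a subsequence, along which all limits below are taken. For every plan $\sigma$ we have $C(\gamma_n)\leq C(\sigma)+Q(\sigma)/n$, so $\gamma$ solves \eqref{MK}.

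Let $\phi_n,\psi_n$ be given by \eqref{duality} for $f(x,y)=n\,c(x-y)+|x-y|^2$. Then
\[
D_n(x,y)=n\,c(x-y)+|x-y|^2-\phi_n(x)-\psi_n(y)
\]
is a gap. Since $C(\gamma)\leq C(\gamma_n)$,
\[
\int D_n\,d\gamma=n\big(C(\gamma)-C(\gamma_n)\big)+Q(\gamma)-Q(\gamma_n)
\leq Q(\gamma)-Q(\gamma_n)\longrightarrow0 .
\]
By Theorem \ref{plans}, $\gamma$ is induced by a map.
\end{proof}

\begin{rmk}
Taking $d=2$ and $h$ strictly convex and increasing gives \cite[Theorem 4.1]{CDS}, whose proof is thus complete. Taking $h(s)=s$ gives Monge's problem for an arbitrary norm.
\end{rmk}

\subsection{Costs with convex constraints}\label{constraints}

This subsection is not needed for Theorem \ref{main}. It shows that one more approximation allows infinite values of $c$, and it identifies the selected plan.

\begin{thm}\label{lsc}
Let $\mu,\nu$ be as in Theorem \ref{main}, and let $c:\R^d\to[0,+\infty]$ be convex and lower semicontinuous, with $m:=\inf_{\Pi(\mu,\nu)}C<\infty$. Then exactly one plan minimizes $Q$ among the solutions of \eqref{MK}, and this plan is induced by a map.
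\end{thm}

\begin{proof}
The functional $C$ is affine and weakly lower semicontinuous, so its minimizers form a nonempty compact convex set. Let $\gamma$ be any minimizer of $Q$ on this set.

The functions $c_k(z)=\inf_w\{c(w)+k|z-w|\}$ are finite and convex, and they increase to $c$. Let $C_k$ be the corresponding functionals. If $\sigma$ is a weak cluster point of a sequence of minimizers of $C_k$, then $C_j(\sigma)\leq\lim_k\min C_k\leq m$ for every $j$. Letting $j\to\infty$ shows that $\lim_k\min C_k=m$. Choose $k(n)\geq n$ with $\min C_{k(n)}\geq m-1/n^2$.

Let $\gamma_n$ minimize $nC_{k(n)}+Q$, and pass to a subsequence converging weakly to some $\bar\gamma$. For $n\geq j$ we have
\[
C_j(\gamma_n)\leq C_{k(n)}(\gamma_n)\leq m+Q(\gamma)/n .
\]
Letting $n\to\infty$ and then $j\to\infty$ gives $C(\bar\gamma)\leq m$, and therefore $Q(\gamma)\leq Q(\bar\gamma)$. The gap $D_n$ that \eqref{duality} provides for $g=n\,c_{k(n)}$ satisfies
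\begin{align*}
\int D_n\,d\gamma&=n\big(C_{k(n)}(\gamma)-C_{k(n)}(\gamma_n)\big)+Q(\gamma)-Q(\gamma_n)\\
&\leq\frac1n+Q(\bar\gamma)-Q(\gamma_n)\longrightarrow0 .
\end{align*}
By Theorem \ref{plans}, $\gamma$ is induced by a map.

If $\gamma'$ is another minimizer, then so is $(\gamma+\gamma')/2$, which is consequently concentrated on a graph. The plans $\gamma$ and $\gamma'$ are concentrated on that graph and have the same first marginal, so they coincide.
\end{proof}

\begin{rmk}
Theorem \ref{lsc} applies to a nonnegative convex cost restricted to any closed convex set of displacements, as soon as some plan has finite cost. For compactly supported measures, one thus needs neither the dual maximizers assumed in \cite[Section 3]{CDS} nor the countability of the flat parts of the constraint assumed in \cite{JimSan}. An extension of the decomposition method to such costs is outlined in \cite{BiaBar}.
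\end{rmk}

\end{document}
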